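\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\ud}{\underline{d}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ccO}{\bar{\mathcal{O}}}
\newcommand{\ccOud}{\ccO_{g,n}[\ud]}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mcR}{\mathring{\mathcal{R}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
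\newcommand{\scU}{\mathscr{U}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\cv}{\mathfrak{cv}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\MTSO}{\mathrm{MTSO}}
\newcommand{\del}{\partial}

\title[Hurwitz spaces of small degree]{Hurwitz spaces of small degree and moduli spaces of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hurwitz space, moduli space, arc complex, connectivity}
\subjclass[2020]{55R80, 14H10, 57K20, 55P35}

\begin{document}
\begin{abstract}
We study the forgetful map from the completed Hurwitz space of branched covers of degree $d\ge2$ to the moduli space $\mathfrak{M}_{g,n}$ of Riemann surfaces with $n\ge1$ directed marked points. Bianchi proved that this map is a homotopy equivalence for $d\ge 2g+n-1$. We determine its connectivity in all remaining cases: it is $(d-2)$-connected and not $(d-1)$-connected, whatever the genus and the orders of the poles. As an application, we show that the degree $d$ stage of Bianchi's model for $\Omega^{\infty-2}\mathrm{MTSO}(2)$ is a $d$-connected approximation.
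\end{abstract}

\maketitle

\section{Introduction}
The goal of this article is to measure exactly how much of the homotopy type of a moduli space of Riemann surfaces is seen by branched covers of a given degree. Here a map is called \emph{$m$-connected} if its homotopy fibres are $(m-1)$-connected. Such a map induces isomorphisms on $\pi_i$ and $H_i$ for $i<m$, and surjections for $i=m$.

\subsection{Completed Hurwitz spaces and moduli spaces}
Let $g\ge0$ and $n\ge1$. The moduli space $\fM_{g,n}$ parametrises closed Riemann surfaces of genus $g$ with $n$ ordered points $Q_i$, each carrying a non-zero tangent vector $X_i$. It is a classifying space for the mapping class group $\Gamma_{g,n}$ of a surface with $n$ boundary curves.

Fix positive integers $\ud=(d_1,\dots,d_n)$ with sum $d\ge2$. Following Bianchi \cite[Definition 3.4]{Bia}, let $\ccOud$ be the moduli space of such surfaces equipped with a meromorphic function whose only poles are the $Q_i$, and whose leading term at $Q_i$ is $w^{-d_i}$ in any chart $w$ centred at $Q_i$ with $dw(X_i)=1$. The classical Hurwitz space of simply branched covers is dense and open in $\ccOud$. Forgetting the function gives a map
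\[
\theta\colon\ccOud\to\fM_{g,n}.
\]

Bianchi proved, using the Riemann--Roch theorem, that $\theta$ is a homotopy equivalence for $d\ge2g+n-1$ \cite[Theorem 3.7]{Bia}. From this he deduced that the stable homology of moduli spaces is the homology of $\Omega^2_0\bB_\infty$, where $\bB_\infty$ is the homotopy colimit of certain Hurwitz--Ran spaces $\bB_d$. This gave a new proof of the Mumford conjecture; see also Das and Petersen \cite{DP}.

For smaller $d$ the fibrewise argument breaks down. The source and target of $\theta$ have complex dimensions $2g+n+d-2$ and $3g-3+2n$, so for large $g$ most fibres are empty. The condition $d\ge 2g+n-1$ also excludes covers unramified over $\infty$, i.e.\ $\ud=(1,\dots,1)$, in every positive genus.

The results we know of below the threshold concern either low homotopical degrees or large genus. On fundamental groups, $\theta$ is closely related to the lifting homomorphism from liftable braids to mapping classes, studied for instance in \cite{BE,BW,Apo}. For fixed $d$ and growing genus, the homology of Hurwitz spaces is studied by Landesman and Levy \cite{LL}, Ma \cite{Ma} and Bianchi \cite{Bia26}, in ranges that depend on $d$. Wen \cite{Wen} obtains bounds uniform in $d$ for rational homology in degrees at most $2$, and proves the Picard rank conjecture.

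\subsection{Statement of results}
Our main result holds with no relation between $g$, $n$ and $\ud$.

\begin{athm}[Theorem \ref{thm:conn}]\label{thm:A}
For all $g\ge0$, $n\ge1$ and $\ud$, the map $\theta\colon\ccOud\to\fM_{g,n}$ is $(d-2)$-connected.
\end{athm}

For example, $\pi_1(\ccOud)\cong\Gamma_{g,n}$ as soon as $d\ge4$. The bound cannot be improved in any case not covered by Bianchi's theorem.

\begin{athm}[Theorem \ref{thm:sharp}]\label{thm:B}
If $d<2g+n-1$, then $\theta$ is not $(d-1)$-connected. In particular, $\theta$ is a homotopy equivalence if and only if $d\ge2g+n-1$.
\end{athm}

Theorem \ref{thm:A} gives a version in finite degree of Bianchi's description of the stable homology. Recall that $\bB_\infty\simeq\Omega^{\infty-2}\MTSO(2)$ by \cite[Theorem 7.1]{Bia}.

\begin{athm}[Theorem \ref{thm:stable}]\label{thm:C}
For $i\le\min(d-3,\frac{2g-2}{3})$ we have
\[
H_i(\ccOud;\Z)\cong H_i(\Omega^\infty_0\MTSO(2);\Z).
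\]
Moreover the map $\bB_d\to\bB_\infty$ is $d$-connected, and this is optimal for odd $d$.
\end{athm}

We outline the proof of Theorem \ref{thm:A}. Put $b=2g+n-1$. The homotopy fibre of $\theta$ is a space $\fF$ of branched covers from a fixed surface to a square. Lifting the vertical segment below a simple branch value gives an arc in the surface. These arcs relate $\fF$, in a range of about $b$ dimensions, to a simplicial complex $\cW$ of arc systems with endpoints on $d$ boundary intervals.

We use this relation in both directions. For $b\le d$, Bianchi's theorem says that $\fF$ is contractible, and we deduce that $\cW$ is highly connected. For $b>d$ we compare $\cW$ with the analogous complex for $d+1$ intervals, and prove by induction on $b-d$ that $\cW$ is $(d-3)$-connected. We then transfer this back to $\fF$. For Theorem \ref{thm:B} we use a cycle of $d$ arcs, any $d-1$ of which can be made vertical simultaneously.

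\subsection{Sources of the method}
Vertical arcs are a variant of the slits of B\"odigheimer \cite{Boe}. For $d=2$, the complex $\cW$ is the disordered arc complex of Harr, Vistrup and Wahl \cite{HVW}. The closest precedent for Proposition \ref{prop:res} is \cite[Proposition 3.2]{Wen}, where the complex of tethers that do not disconnect a simply branched cover is shown to be $(b-2)$-connected. We need arbitrary ramification, and use a matroid and a codimension count instead. The obstruction in Theorem \ref{thm:B} was suggested by the vanishing theorem of Colombo and van Geemen \cite{CvG} for $d$-gonal curves, which is not used in the proof.

\tableofcontents

\section{Preliminaries on marked branched covers}
\subsection{A fibre lemma}
A space is $(-1)$-connected if it is non-empty, and every space is $m$-connected for $m\le-2$. The join of an $m$-connected and an $m'$-connected complex is $(m+m'+2)$-connected. The following lemma is a standard variant of Quillen's fibre lemma; a proof is in Subsection \ref{subsec:fibre}.

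\begin{lem}\label{lem:fibre}
Let $P$ be a poset with chains of bounded length. Let $K(x)$, for $x\in P$, be subcomplexes of a simplicial complex $L$, with $K(x)\subseteq K(y)$ whenever $y\le x$. Put
\[
E=\bigcup_{x\in P}|P_{\le x}|\times K(x)\subseteq|P|\times L.
\]
If every join $|P_{<x}|*K(x)$ is $(m-1)$-connected, then $E\to|P|$ is $m$-connected. In particular this holds if $P$ is the face poset of a simplicial complex and each $K(\sigma)$ is $(m-\dim\sigma-1)$-connected.
\end{lem}

\subsection{The homotopy fibre of \texorpdfstring{$\theta$}{theta}}
Let $\cR=[0,1]^2\subset\C$, with interior $\mcR$ and bottom side $[0,1]\subset\R$. We always assume $d\ge2$.

\begin{defn}
A \emph{$d$-surface} is a compact, connected, oriented surface $\Sigma$ with the following data:
\begin{itemize}
\item disjoint closed intervals $I_1,\dots,I_d\subset\del\Sigma$, at least one on each boundary curve, oriented as the boundary;
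\item $k\ge0$ ordered interior points, called \emph{punctures}.
\end{itemize}
We regard punctures as points of $\Sigma$, and put $b(\Sigma)=1-\chi(\Sigma)$. Thus $b(\Sigma)=2g+n-1$ if $\Sigma$ has genus $g$ and $n$ boundary curves. Isotopies of $\Sigma$ are required to preserve each $I_i$ and to fix the punctures.
\end{defn}

Punctures are needed only for the induction in Theorem \ref{thm:W}.

\begin{defn}
Let $\fF(\Sigma)$ be the set of orientation-preserving branched covers $f\colon\Sigma\to\cR$ of degree $d$, with branch values in $\mcR$ and $f^{-1}([0,1])=I_1\cup\dots\cup I_d$, up to precomposition with homeomorphisms isotopic to the identity.
\end{defn}

Each $I_i$ is mapped to $[0,1]$ by an increasing homeomorphism. By the Riemann--Hurwitz formula, $f$ has
\[
h=b(\Sigma)+d-1
\]
branch values, counted with multiplicity. We call ramification points and punctures \emph{special points}, and their images \emph{special values}.

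The topology of $\fF(\Sigma)$ is given by the following charts. Around each special point $\zeta$ choose a small disc with a coordinate $w$ in which $f=f(\zeta)+w^r$. Replace the cover of the image of this disc by the one defined by
\[
f(\zeta)+w^r+a_{r-2}w^{r-2}+\dots+a_0,
\]
with small coefficients $a_j\in\C$; there are none if $r=1$. If $\zeta$ is a puncture, move it to a nearby point of the new disc. The new surface is identified with $\Sigma$ canonically up to isotopy, and there are $h+k$ complex parameters in total. For $k=0$ these are the local models of \cite[Proposition 4.4 and Subsection A.2]{Bia}.

Recording the branch values with multiplicity, together with the images of the punctures, gives a map to a symmetric product
\[
\cv\colon\fF(\Sigma)\to\SP^{h+k}(\C)\cong\C^{h+k}.
\]
In each chart it is polynomial with finite fibres. Changes of chart commute with $\cv$, so they are holomorphic away from a hypersurface, and hence everywhere by Riemann's extension theorem. Thus $\fF(\Sigma)$ is a complex manifold of dimension $h+k$.

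\begin{lem}\label{lem:RR}
Let $\Sigma$ be a $d$-surface of genus $g$ with $n$ boundary curves, the $i$th of which contains $d_i$ intervals. Then $\fF(\Sigma)$ is homotopy equivalent to the homotopy fibre of $\theta\colon\ccOud\to\fM_{g,n}$. In particular $\fF(\Sigma)$ is contractible if $b(\Sigma)\le d$.
\end{lem}
\begin{proof}
Suppose first $k=0$. By \cite[Theorem 5.2 and Subsection 5.1]{Bia}, an identification $\C\cong\mcR$ identifies $\ccOud$ with the space of branched covers of $\cR$, with numbered lifts of the bottom side, whose total space is homeomorphic to the $d$-surface $\Sigma$. The interior of the total space corresponds to the complement of the poles, and the lifts of the bottom side record the directions $X_i$.

A point of $\fF(\Sigma)$ is such a cover together with an isotopy class of identifications of its total space with $\Sigma$. Hence $\fF(\Sigma)$ is the pullback along $\theta$ of the principal $\Gamma_{g,n}$-covering of $\fM_{g,n}$ by Teichm\"uller space. The latter is contractible, so this pullback is the homotopy fibre.

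For $k>0$, forgetting the punctures is a fibre bundle. By the Birman exact sequence, its fibre is the universal cover of the ordered configuration space of $k$ points in the interior of $\Sigma$, which is contractible. The last statement is \cite[Theorem 3.7]{Bia}.
\end{proof}

\section{A resolution by vertical arcs}
Throughout the section we fix a $d$-surface $\Sigma$ with $k$ punctures, and write $b=b(\Sigma)$ and $h=b+d-1$. We shall define a simplicial complex $\cW(\Sigma)$, and a $d$-surface $\Sigma_\sigma$ for each of its simplices $\sigma$, and prove the following.

\begin{prop}\label{prop:res}
There is a space $\cX$ with maps $\fF(\Sigma)\leftarrow\cX\to\cW(\Sigma)$ such that:
\begin{enumerate}
\item $\cX\to\fF(\Sigma)$ is $(b-1)$-connected;
\item if $\fF(\Sigma_\sigma)$ is $m$-connected for every simplex $\sigma$, then $\cX\to\cW(\Sigma)$ is $(m+1)$-connected.
\end{enumerate}
\end{prop}

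\subsection{Acyclic arc systems}
An \emph{arc} is a properly embedded arc in $\Sigma$ that avoids the punctures and whose endpoints lie in the interiors of two different intervals. Endpoints may slide during isotopies. An \emph{arc system} is a non-empty set of isotopy classes of arcs admitting disjoint representatives.

We use the usual consequences of the bigon criterion \cite[Chapters 1--3]{FM}. Disjoint representatives of a system are unique up to ambient isotopy. Two disjoint isotopic arcs cobound, with two subintervals, an unpunctured rectangle. If two arcs disjoint from a system, and not belonging to it, are isotopic, then they are isotopic in its complement. A homeomorphism that preserves a system and is isotopic to the identity is so through homeomorphisms preserving the system.

\begin{defn}
For two arcs of a system, write $\alpha\prec\beta$ if on some interval an endpoint of $\alpha$ comes before an endpoint of $\beta$. The system is \emph{acyclic} if $\prec$ has no directed cycle. The simplices of $\cW(\Sigma)$ are the acyclic arc systems with connected complement.
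\end{defn}

Let $\sigma$ be a simplex with $|\sigma|$ arcs, and let $\Sigma_\sigma$ be obtained by cutting $\Sigma$ along $\sigma$. The pieces of the $I_i$ and the $2|\sigma|$ sides of the arcs form a compact $1$-manifold $J\subset\del\Sigma_\sigma$. Travelling along $J$, a piece ending at an endpoint of $\alpha$ is followed by a side of $\alpha$, and then by the piece starting at the other endpoint of $\alpha$. So if a side of $\beta$ is the next side met after a side of $\alpha$, then $\alpha\prec\beta$.

By acyclicity $J$ contains no circle. It therefore consists of $d$ intervals, each beginning with the initial piece of some $I_j$ and ending with the final piece of some $I_i$. Every boundary curve of $\Sigma_\sigma$ meets $J$. With these intervals $\Sigma_\sigma$ is a $d$-surface, and
\[
b(\Sigma_\sigma)=b-|\sigma|.
\]

We write $\sigma\ll\tau$ if $\sigma$ and $\tau$ are disjoint simplices, $\sigma\cup\tau$ is a simplex, and on each interval all endpoints of $\sigma$ come before all endpoints of $\tau$.

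\begin{lem}\label{lem:link}
For fixed $\sigma$, the simplices $\tau$ with $\sigma\ll\tau$ form a subcomplex isomorphic to $\cW(\Sigma_\sigma)$. So do the simplices $\tau$ with $\tau\ll\sigma$.
\end{lem}
\begin{proof}
Shrink each interval of $\Sigma_\sigma$ to the final piece of an $I_i$ that it contains. A non-separating arc system $\tau$ in $\Sigma_\sigma$ is then the same as an extension of $\sigma$ to a non-separating system in $\Sigma$, with all new endpoints after the old ones. No arc of $\tau$ precedes an arc of $\sigma$, so $\sigma\cup\tau$ is acyclic if and only if $\tau$ is. For the second statement use the initial pieces.
\end{proof}

\subsection{Vertical arcs}
Let $f\in\fF(\Sigma)$, and let $\zeta$ be a ramification point of local degree $2$ that is not a puncture. Lift the vertical segment from $f(\zeta)$ to the bottom side in the two possible ways, starting at $\zeta$. If neither lift meets another special point, their union $\alpha$ is an arc. We call it a \emph{vertical arc} of $f$, and put $z_\alpha=f(\zeta)$.

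Distinct vertical arcs of $f$ are disjoint, by uniqueness of path lifting. Moreover $\alpha\prec\beta$ implies $\Re z_\alpha<\Re z_\beta$. Two disjoint isotopic arcs occur in opposite orders on the two intervals they meet, as one sees by going around the rectangle between them. Hence distinct vertical arcs are never isotopic, and any set of vertical arcs is acyclic.

\begin{defn}
Let $\cK(f)\subseteq\cW(\Sigma)$ be the subcomplex formed by the sets of vertical arcs of $f$ with connected complement. For a simplex $\sigma$ of $\cW(\Sigma)$, let
\[
\scU_\sigma=\{f\in\fF(\Sigma)\mid\sigma\in\cK(f)\}.
\]
\end{defn}

Vertical arcs persist under small deformations, so $\scU_\sigma$ is open. It is the intersection of the sets $\scU_\alpha$ for $\alpha\in\sigma$.

Cut $\Sigma$ along a vertical arc. Each side consists of two copies of a vertical segment, joined at the tip, and we may \emph{zip} the side by identifying the two copies. Then $f$ descends to a branched cover of $\cR$ of degree $d$, possibly disconnected, with one ramification point fewer.

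\begin{lem}\label{lem:zip}
The space $\scU_\sigma$ is homotopy equivalent to $\fF(\Sigma_\sigma)$.
\end{lem}
\begin{proof}
Let $\scV\subset\fF(\Sigma_\sigma)\times\mcR^{\sigma}$ be the open set of pairs $(f',(z_\alpha)_{\alpha\in\sigma})$ satisfying the following conditions:
\begin{itemize}
\item $\Re z_\alpha<\Re z_\beta$ whenever $\alpha\prec\beta$;
\item for each $\alpha$, the two lifts of the vertical segment from $\Re z_\alpha$ to $z_\alpha$ that start on the intervals containing the two sides of $\alpha$ contain no special point of $f'$.
\end{itemize}
We call these $2|\sigma|$ lifts \emph{slits}. The two sides of an arc lie on different intervals, by acyclicity. By the first condition, the slits starting on one interval have distinct real parts and occur in the same order as the corresponding sides. By the second, slits starting on different intervals do not meet.

Given $f\in\scU_\sigma$, cut and zip along $\sigma$. Zipping folds boundary segments of $\Sigma_\sigma$, so the new surface is identified with $\Sigma_\sigma$ canonically up to isotopy. The sides become slits, and we obtain a point of $\scV$. Conversely, given a point of $\scV$, opening the slits recovers $\Sigma_\sigma$ with its sides, and regluing the two slits of each $\alpha$ crosswise gives a point of $\scU_\sigma$.

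These constructions are inverse to each other. They are continuous, because they identify a chart at $f$ with the product of a chart at $f'$ and the coordinates $z_\alpha$. Thus $\scU_\sigma\cong\scV$.

Choose a continuous function $\epsilon\colon\fF(\Sigma_\sigma)\to(0,1)$ smaller than the imaginary parts of all special values. Shortening the slits retracts $\scV$ by deformation onto the subspace where $\Im z_\alpha\le\epsilon(f')$ for all $\alpha$. There the second condition is automatic. So this subspace is homeomorphic to the product of $\fF(\Sigma_\sigma)$ with a convex set, which is non-empty because $\sigma$ is acyclic.
\end{proof}

\subsection{The codimension count}
\begin{lem}\label{lem:tri}
There is a triangulation of $\fF(\Sigma)$ such that, for every open simplex $e$ of real codimension $c$:
\begin{enumerate}
\item the link of $e$ is $(c-2)$-connected;
\item $\cK(f)$ is the same complex $\cK(e)$ for all $f\in e$;
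\item $\cK(e)$ is $(b-c-2)$-connected.
\end{enumerate}
\end{lem}
\begin{proof}
The \emph{type} of a configuration in $\SP^{h+k}(\mcR)$ records the multiplicities of its points and the weak orders of their real and imaginary parts. Types give a finite partition into semi-algebraic sets, whose preimages under $\cv$ are semi-analytic. By \L ojasiewicz's theorem \cite{Loj}, the manifold $\fF(\Sigma)$ has a locally finite triangulation in which each open simplex is an analytic submanifold contained in one of these preimages.

(1) The open star of $e$ is a contractible manifold containing $e$ as a closed submanifold of codimension $c$. The complement of $e$ in it is homotopy equivalent to the link, and is $(c-2)$-connected by general position.

(2) Suppose $f'$ is close to $f$ and of the same type. Then no special value has split, so all polynomials in the chart at $f$ have the form $f(\zeta)+w^r+a_0$. It follows that $f'$ is the composite of $f$ with a homeomorphism $\phi_1\times\phi_2$ of $\cR=[0,1]^2$ close to the identity. This does not change the vertical arcs, so $\cK(f)$ is locally constant on $e$.

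(3) Let $f\in e$. By the proof of (2), $\dim e$ is at most the number of distinct real parts of special values plus the number of distinct special values. For each vertical line $\ell$ containing a special value, let
\begin{itemize}
\item $m_\ell$ be the total multiplicity of $\cv(f)$ on $\ell$;
\item $h_\ell\le m_\ell$ be the total multiplicity of the branch values on $\ell$;
\item $v_\ell\le m_\ell$ be the number of distinct special values on $\ell$;
\item $n_\ell$ be the number of vertical arcs over $\ell$.
\end{itemize}
Since $\sum m_\ell=h+k$, we have $c\ge\sum_\ell(2m_\ell-1-v_\ell)$. We claim that
\[
2m_\ell-1-v_\ell\ge h_\ell-n_\ell.
\]
The left side is at least $h_\ell$ unless $h_\ell=v_\ell=m_\ell$, in which case it equals $h_\ell-1$. In that case all special values on $\ell$ are simple branch values and none is the image of a puncture. The lowest one then gives a vertical arc, so $n_\ell\ge1$. This proves the claim. Summing over $\ell$, we find that $f$ has at least $h-c$ vertical arcs.

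Let $G$ be the connected graph with a vertex for each component of the complement of all vertical arcs, and an edge for each vertical arc. Zipping turns these components into the components of a cover of degree $d$, so $G$ has at most $d$ vertices. Its first Betti number is therefore at least $h-c-d+1=b-c$.

The simplices of $\cK(f)$ are the sets of edges whose deletion leaves $G$ connected. These are the independent sets of the cographic matroid of $G$, whose rank is the first Betti number of $G$. The independence complex of a matroid of rank $r$ is shellable of dimension $r-1$, hence $(r-2)$-connected \cite[Sections 7.3 and 7.8]{Bjo}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
Let $P$ be the set of simplices of the triangulation, ordered by reverse inclusion. Then $|P|\cong\fF(\Sigma)$, and $|P_{<e}|$ is homeomorphic to the link of $e$. Since the $\scU_\sigma$ are open, $\cK(e)\subseteq\cK(e')$ whenever $e$ is a face of $e'$. Put $P_\sigma=\{e\in P\mid e\subseteq\scU_\sigma\}$ and
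\[
\cX=\bigcup_{e\in P}|P_{\le e}|\times\cK(e)=\bigcup_{\sigma}|P_\sigma|\times\sigma\ \subseteq\ |P|\times\cW(\Sigma).
\]
By Lemma \ref{lem:tri} each join $|P_{<e}|*\cK(e)$ is $(b-2)$-connected, so Lemma \ref{lem:fibre} gives (1).

The set $\scU_\sigma$ is the complement of a subcomplex, so it retracts by deformation onto $|P_\sigma|$. By Lemma \ref{lem:zip} we get $|P_\sigma|\simeq\fF(\Sigma_\sigma)$. Lemma \ref{lem:fibre}, applied to the face poset of $\cW(\Sigma)$, gives (2).
\end{proof}

\section{Connectivity of the forgetful map}
In this section we prove the first main result of the article.

\begin{thm}\label{thm:conn}
For every $d$-surface $\Sigma$, the space $\fF(\Sigma)$ is $(d-3)$-connected. Equivalently, $\theta\colon\ccOud\to\fM_{g,n}$ is $(d-2)$-connected for all $g$, $n$ and $\ud$.
\end{thm}

The two statements are equivalent by Lemma \ref{lem:RR}. We first prove the corresponding result for arc complexes.

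\begin{thm}\label{thm:W}
For every $d$-surface $\Sigma$, the complex $\cW(\Sigma)$ is $\bigl(\min(b(\Sigma),d-1)-2\bigr)$-connected.
\end{thm}
\begin{proof}
Write $b=b(\Sigma)$. We argue by induction on $b-d$, for all $d\ge2$ and all numbers of punctures at once.

Suppose $b\le d$. By Lemma \ref{lem:RR}, the spaces $\fF(\Sigma)$ and $\fF(\Sigma_\sigma)$ are all contractible. By Proposition \ref{prop:res}, the space $\cX$ is $(b-2)$-connected and weakly equivalent to $\cW(\Sigma)$.

Suppose now $b\ge d+1$. We must show that $\cW(\Sigma)$ is $(d-3)$-connected. Add an interval $I_{d+1}$ to $\del\Sigma$, obtaining a $(d+1)$-surface $\Sigma^+$. By induction $\cW(\Sigma^+)$ is $(d-2)$-connected. It contains $\cW(\Sigma)$ as the subcomplex of systems avoiding $I_{d+1}$. Define
\[
E=\bigcup_{\sigma\ll\tau}\sigma\times\tau\ \subseteq\ \cW(\Sigma)\times\cW(\Sigma^+),
\]
where $\sigma$ ranges over $\cW(\Sigma)$ and $\tau$ over $\cW(\Sigma^+)$. We apply Lemma \ref{lem:fibre} to both projections.

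Let $\sigma$ be a $p$-simplex of $\cW(\Sigma)$. By Lemma \ref{lem:link}, the simplices $\tau$ with $\sigma\ll\tau$ form the complex $\cW(\Sigma^+_\sigma)$. By induction its connectivity is at least
\[
\min(b-p-1,d)-2\ge d-p-2.
\]
Hence $E\to\cW(\Sigma)$ is $(d-1)$-connected.

Let $\tau$ be a $q$-simplex of $\cW(\Sigma^+)$. By Lemma \ref{lem:link}, the simplices $\sigma$ of $\cW(\Sigma)$ with $\sigma\ll\tau$ form the subcomplex of $\cW(\Sigma^+_\tau)$ of systems avoiding one of the $d+1$ intervals, namely the one containing the initial piece of $I_{d+1}$. Forget this interval. If its boundary curve now contains no interval, collapse that curve to a new puncture. We obtain a $d$-surface $\Sigma'$, and the subcomplex is $\cW(\Sigma')$.

At most one boundary curve was collapsed, so
\[
b-q-2\le b(\Sigma')\le b-q-1.
\]
By the upper bound the inductive hypothesis applies to $\Sigma'$. By the lower bound the connectivity of $\cW(\Sigma')$ is at least
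\[
\min(b-q-2,d-1)-2\ge d-q-3.
\]
Hence $E\to\cW(\Sigma^+)$ is $(d-2)$-connected. It follows that $E$ is $(d-3)$-connected, and therefore so is $\cW(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Fix $d$ and argue by induction on $b=b(\Sigma)$. For $b\le d$ use Lemma \ref{lem:RR}. For $b\ge d+1$, every $\fF(\Sigma_\sigma)$ is $(d-3)$-connected by induction, so $\cX\to\cW(\Sigma)$ is $(d-2)$-connected. By Theorem \ref{thm:W} the space $\cX$ is then $(d-3)$-connected. Since $\cX\to\fF(\Sigma)$ is $(b-1)$-connected, $\fF(\Sigma)$ is $(d-3)$-connected too.
\end{proof}

\section{Optimality of the range}
Throughout the section $\Sigma$ is a $d$-surface without punctures and with $b(\Sigma)\ge d+1$. Indices are read modulo $d$.

\begin{thm}\label{thm:sharp}
The space $\fF(\Sigma)$ is not $(d-2)$-connected. Equivalently, $\theta$ is not $(d-1)$-connected if $d<2g+n-1$.
\end{thm}

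\subsection{A cycle of arcs}
The following lemma is proved in Subsection \ref{subsec:cycle}.

\begin{lem}\label{lem:cycle}
After renumbering the intervals, there are disjoint oriented arcs $\alpha_1,\dots,\alpha_d$ with connected complement and a continuous map $a\colon\Sigma\to\R/\Z$, vanishing on $\del\Sigma$, such that:
\begin{enumerate}
\item $\alpha_i$ runs from $I_i$ to $I_{i+1}$;
\item on $I_{i+1}$, the end of $\alpha_i$ comes before the start of $\alpha_{i+1}$;
\item the winding numbers of $a$ along $\alpha_1,\dots,\alpha_d$ have sum $1$.
\end{enumerate}
\end{lem}

The only relations among these arcs are $\alpha_i\prec\alpha_{i+1}$. Hence every non-empty proper subset $\sigma$ of $\{\alpha_1,\dots,\alpha_d\}$ is a simplex of $\cW(\Sigma)$. By Lemma \ref{lem:zip} and Theorem \ref{thm:conn}, the space $\scU_\sigma$ is $(d-3)$-connected.

Let $\Delta=\{s\in\R_{\ge0}^d\mid\sum s_i=1\}$. For $\sigma$ as above, let $\Delta_\sigma$ be the face on which $s_i=0$ for all $\alpha_i\in\sigma$; it has dimension at most $d-2$. By induction on the dimension of faces, we can construct a map $\del\Delta\to\fF(\Sigma)$ sending each $\Delta_\sigma$ into $\scU_\sigma$. Theorem \ref{thm:sharp} thus follows from the next proposition.

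\begin{prop}\label{prop:nofill}
There is no continuous map $\Delta\to\fF(\Sigma)$, $s\mapsto f_s$, such that $f_s\in\scU_{\alpha_i}$ whenever $s_i=0$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:nofill}}
Suppose that such a map exists. The total spaces of the covers form a smooth surface bundle over $\fF(\Sigma)$, with corners over the corners of $\cR$. Trivialising its pullback to $\Delta$, we represent the $f_s$ by smooth maps $\Sigma\to\cR$ depending continuously on $s$.

\smallskip
\emph{Step 1: choosing representatives of the arcs.}
The space of disjoint smooth representatives of an arc system is contractible \cite{Gra}, and restriction to a subsystem is a fibration \cite{Cerf}. These fibrations therefore have contractible fibres. By induction over the faces of $\Delta$, we find disjoint representatives
\[
\alpha_1^s,\dots,\alpha_d^s\colon[0,1]\to\Sigma
\]
of the $\alpha_i$, depending continuously on $s\in\Delta$, such that $\alpha_i^s$ is a vertical arc of $f_s$ whenever $s_i=0$.

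\smallskip
\emph{Step 2: the coincidence locus.}
Put $u_i(s,t_i)=f_s(\alpha_i^s(t_i))$. On the $(2d-1)$-dimensional ball $B=\Delta\times[0,1]^d$ consider the map
\[
\Phi\colon B\to\C^d/\C\cdot(1,\dots,1)\cong\R^{2d-2},\qquad \Phi(s,t)=[u_1(s,t_1),\dots,u_d(s,t_d)],
\]
and let $Z=\Phi^{-1}(0)$. For $(s,t)\in Z$, the $d$ distinct points $\alpha_i^s(t_i)$ lie in one fibre of $f_s$. So they form the whole fibre, this fibre is unramified, and it meets each arc exactly once.

A vertical arc meets an unramified fibre in zero or two points, so $s\notin\del\Delta$. If some $t_i$ equals $0$ or $1$, then the fibre lies over the bottom side and has one point on each interval. By Lemma \ref{lem:cycle}(1) this forces $t=\mathbf0=(0,\dots,0)$ or $t=\mathbf1=(1,\dots,1)$. Thus
\[
Z\cap\del B\subset\mathring\Delta\times\{\mathbf0,\mathbf1\}.
\]

\emph{Step 3: separating the two corners.}
The trace $A(s,z)=\sum_{x\in f_s^{-1}(z)}a(x)$, taken with multiplicities, is a continuous map $\Delta\times\cR\to\R/\Z$. It vanishes on $\Delta\times\del\cR$, so it has a real lift $\tilde A$ that also vanishes there. Let $\tilde a_i(s,t_i)$ be the real lift of $a(\alpha_i^s(t_i))$ with $\tilde a_i(s,0)=0$. By Step 2, the continuous function
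\[
\nu(s,t)=\sum_{i=1}^d\tilde a_i(s,t_i)-\tilde A(s,u_1(s,t_1))
\]
takes integer values on $Z$. It equals $0$ where $t=\mathbf0$, and by Lemma \ref{lem:cycle}(3) it equals $1$ where $t=\mathbf1$. Hence $Z_0=Z\cap\nu^{-1}(0)$ is open and closed in $Z$, and
\[
Z_0\cap\del B=Z\cap(\Delta\times\{\mathbf0\}).
\]

The generator of $H^{2d-2}(\R^{2d-2},\R^{2d-2}\setminus0)$ pulls back to a class in $H^{2d-2}(B,B\setminus Z)$, which has a component in $H^{2d-2}(B,B\setminus Z_0)$. The local degree of $\Phi|_{\del B}$ at $Z_0\cap\del B$ is obtained by mapping this component to $H^{2d-2}(\del B)$ and evaluating on the fundamental class. The map factors through $H^{2d-2}(B)=0$, so this local degree is zero.

\smallskip
\emph{Step 4: computing the local degree.}
Let $T=\{t\in[0,\frac12]^d\mid\min_i t_i=0\}$. Then $\Delta\times T$ is a disc in $\del B$ containing $Z_0\cap\del B$ in its interior, and containing no other zero of $\Phi$. Put $x_i(s)=u_i(s,0)\in\R$, and deform $u_i(s,t_i)$ linearly to $x_i(s)+\sqrt{-1}\,t_i$.

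Throughout this homotopy, the $i$th coordinate equals $x_i(s)$ if $t_i=0$, and has positive imaginary part otherwise. Since some $t_i$ vanishes, a zero occurs exactly when $t=\mathbf0$ and all $x_i(s)$ are equal. So the zero set in $\Delta\times T$ does not change. The final map is the product of the maps
\[
x\colon\Delta\to\R^d/\R\cdot(1,\dots,1)\qquad\text{and}\qquad T\to\R^d/\R\cdot(1,\dots,1).
\]
The second is a homeomorphism onto a neighbourhood of $0$.

For the first, identify the target with $\{y\in\R^d\mid\sum y_i=0\}$ by $y_i=x_{i+1}-x_i$. If $s_i=0$, the two endpoints of $\alpha_i^s$ have the same image, so Lemma \ref{lem:cycle}(2) gives
\[
x_i(s)=u_i(s,0)=u_i(s,1)<u_{i+1}(s,0)=x_{i+1}(s).
\]
Thus $y_i(s)>0$ whenever $s_i=0$. The linear homotopy from $y$ to $s\mapsto(\frac1d-s_i)_i$ therefore has no zero on $\del\Delta$. The latter map is an affine embedding vanishing at the barycentre, so it has degree $\pm1$.

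The local degree is therefore $\pm1$, contradicting Step 3. This proves Proposition \ref{prop:nofill} and Theorem \ref{thm:sharp}.\qed

\section{Stable homology in finite degree}
Let $\bB_d$ be the relative Hurwitz--Ran space $\mathrm{Hur}_+(\cR,\del\cR;\fS_d^{\mathrm{geo}},\fS_d)_{1}$ of \cite[Section 6]{Bia}, and let $\bB_\infty=\operatorname{hocolim}_d\bB_d$. We use the following facts from \cite{Bia}.
\begin{enumerate}
\item[(a)] Each $\bB_d$ is simply connected, and each map $\bB_d\to\bB_{d+1}$ induces an isomorphism on $\pi_2\cong\Z$ (Lemmas 7.7 and 7.9, and the discussion following them).
\item[(b)] There are isomorphisms $\operatorname{colim}_gH_*(\ccO_{g,1}[d])\cong H_*(\Omega_0^2\bB_d)$. They are compatible with the maps $\bB_d\to\bB_{d+1}$ and the maps $\ccO_{g,1}[d]\to\ccO_{g,1}[d+1]$ that attach a new sheet at a new simple branch value (Proposition 6.9).
\item[(c)] The group $H^{2m}(\bB_d;\bQ)$ has a basis indexed by the conjugacy classes in $\fS_d$ of word length $m$ with respect to transpositions. Restriction from $\bB_\infty$ is surjective, and kills exactly the basis classes that move more than $d$ letters (proof of Corollary 6.4).
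\end{enumerate}

\begin{thm}\label{thm:stable}
\begin{enumerate}
\item For all $g$, $n$, $\ud$ and all $i\le\min(d-3,\frac{2g-2}3)$, there is an isomorphism $H_i(\ccOud;\Z)\cong H_i(\Omega_0^\infty\MTSO(2);\Z)$.
\item The map $\bB_d\to\bB_\infty$ is $d$-connected. For odd $d$ it is not $(d+1)$-connected.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For $i\le d-3$, Theorem \ref{thm:conn} gives $H_i(\ccOud)\cong H_i(\fM_{g,n})$. For $i\le\frac{2g-2}3$, the latter group is $H_i(\Omega^\infty_0\MTSO(2))$ by Harer stability, in the form given in \cite{Wahl}, and the Madsen--Weiss theorem \cite{MW}.

(2) The map $\ccO_{g,1}[d]\to\ccO_{g,1}[d+1]$ changes the total space of a cover of the square by gluing on a disc along a boundary interval. It therefore commutes up to homotopy with the maps to $\fM_{g,1}$, and by Theorem \ref{thm:conn} it is $(d-2)$-connected.

By (b), the map $\Omega_0^2\bB_d\to\Omega^2_0\bB_\infty$ is then an isomorphism on $H_i$ for $i<d-2$ and a surjection for $i=d-2$. It is a loop map between connected loop spaces, so fundamental groups act trivially on its relative homotopy groups. By the relative Hurewicz theorem it is $(d-2)$-connected. Together with (a), this shows that $\bB_d\to\bB_\infty$ is $d$-connected.

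If $d+1=2m$, a product of $m$ disjoint transpositions moves $d+1$ letters. By (c), the restriction $H^{d+1}(\bB_\infty;\bQ)\to H^{d+1}(\bB_d;\bQ)$ is not injective, so the map is not $(d+1)$-connected.
\end{proof}

\begin{rem}
For even $d$, the same argument shows that $\bB_d\to\bB_\infty$ is not $(d+2)$-connected. We do not decide here whether its connectivity is $d$ or $d+1$. Theorem \ref{thm:sharp} does not settle this, because its obstruction need not survive in homology with constant coefficients.
\end{rem}

\appendix
\section{Deferred proofs}
\subsection{Proof of Lemma \ref{lem:fibre}}\label{subsec:fibre}
Let $CK(x)\subseteq CL$ be the cone on $K(x)$, reduced to the apex if $K(x)$ is empty. The space
\[
\hat E=\bigcup_{x\in P}|P_{\le x}|\times CK(x)
\]
retracts by deformation onto $|P|\times\{\text{apex}\}$ via the projection. So it suffices to show that the pair $(\hat E,E)$ is $m$-connected.

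Build $\hat E$ from $E$ by adding the pieces $|P_{\le x}|\times CK(x)$ in order of increasing height of $x$. Each piece is contractible, and is attached along
\[
\bigl(|P_{<x}|\times CK(x)\bigr)\cup\bigl(|P_{\le x}|\times K(x)\bigr)\cong|P_{<x}|*K(x).
\]
This join is $(m-1)$-connected, so up to homotopy we attach only cells of dimension greater than $m$. For the last statement, note that $|P_{<\sigma}|$ is a sphere of dimension $\dim\sigma-1$.\qed

\subsection{Proof of Lemma \ref{lem:cycle}}\label{subsec:cycle}
Let $\Sigma$ have genus $g$ and $n$ boundary curves. Since $n\le d$ and $2g+n-1\ge d+1$, we have $g\ge1$. Choose a non-separating simple closed curve $\gamma$. Cut along it, call the new boundary curves $\gamma^-$ and $\gamma^+$, and cap $\gamma^+$ with a disc. The resulting surface has first Betti number $b(\Sigma)-1\ge d$.

We choose in this surface $d$ disjoint \emph{spokes}, one from $\gamma^-$ to each interval, with connected complement. Suppose that fewer than $d$ have been chosen, and cut along them. The cut surface is connected and is not a disc. Each of its boundary curves contains a piece of $\gamma^-$ or an unused interval, and both kinds occur.
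\begin{itemize}
\item If the boundary is disconnected, then some piece of $\gamma^-$ and some unused interval lie on different boundary curves. Any embedded path joining them is non-separating.
\item If the boundary is connected, then the genus is positive. Any two boundary points are then joined by a non-separating embedded path.
\end{itemize}
In both cases we find the next spoke. We may take all spokes disjoint from the capping disc, and regard them as lying in $\Sigma$.

Let $N\subset\Sigma$ be a thin neighbourhood of the union of $\gamma$ and the spokes. It is an annulus with connected complement. One boundary curve of $N$ lies in the interior of $\Sigma$. The other consists alternately of $d$ arcs and $d$ short segments, one in each interval.

Orient this second curve as the boundary of $N$, and number the intervals and the arcs $\alpha_i$ in the order in which it visits them. This gives (1) and (2). The complement of the $\alpha_i$ is connected, since $N$ is joined to its complement along the first boundary curve.

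Finally, choose a simple closed curve in the interior of $\Sigma$ meeting $\gamma$ transversely once. Let $a$ wind once across an annular neighbourhood of this curve and vanish elsewhere. The second boundary curve of $N$ is homotopic to $\gamma$, so (3) holds after replacing $a$ by $-a$ if necessary.\qed

\end{document}
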